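\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}

\newcommand{\df}[1]{\emph{#1}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{A Direct Proof that Planar Graphs Have\\ Track Number at Most 135}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{track layout}, the vertices of a graph are divided into ordered independent sets,
called tracks, so that the edges joining any two tracks do not cross. Pupyrev showed that $225$
tracks suffice for every planar graph, by combining the planar product structure theorem with a
$25$-track layout of planar $3$-trees.

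We give a short, self-contained proof that uses neither ingredient and lowers the bound to $135$.
The layout is read off a walk around a breadth-first search tree. Separately, we include a short
proof of the bound of $25$ for planar $3$-trees.
\end{abstract}

\section{Introduction}

A \df{track layout} places the vertices of a graph on ordered \df{tracks} so that every edge
joins two different tracks and the edges between any two tracks are free of crossings. The least
possible number of tracks is the \df{track number}. The parameter comes from graph drawing, where
it governs the existence of three-dimensional grid drawings of linear volume~\cite{DMW05,DPW04}.

Track layouts are also tied to queue layouts: a class of graphs has bounded track number exactly
when it has bounded queue number~\cite{DPW04}. Heath, Leighton, and Rosenberg~\cite{HLR92}
conjectured that planar graphs form such a class. Dujmovi{\'c}, Joret, Micek, Morin, Ueckerdt, and
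Wood~\cite{DJMMUW20} confirmed this by means of their product structure theorem, and
Pupyrev~\cite{Pup20} then reduced the bound on the track number to $225$. His proof has three
stages. The product structure theorem, proved with Sperner's lemma, partitions a planar graph into
tripods whose quotient is planar and has treewidth at most~$3$. The quotient, completed to a planar
$3$-tree, is laid out on $25$ tracks using tree-partitions and clique-colorable layouts of
outerplanar graphs. Finally, the tripods are expanded at the cost of a factor of $9$. Bekos,
Da~Lozzo, Hlin{\v e}n{\'y}, and Kaufmann~\cite{BDHK26} recently recast and generalized the last
stage. They keep the first two, obtain $225$ again, and ask whether it can be improved.

In this paper we replace all three stages with one elementary construction, which needs only
$135$ tracks (Section~\ref{sect:planar}); see Table~\ref{table:tracks}. Take a breadth-first
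search tree. In a subtree, keep the paths from its root to the vertices that have a neighbor
outside the subtree, and recurse on what is left. We call the resulting parts \df{cores}. They
form a rooted tree, and an edge of the graph stays inside a core, joins a parent to a child, or
joins two siblings. Within a core, the left-to-right order of the embedding does the job once a
prefix and a suffix are reversed. The proof quotes no earlier result and involves no treewidth,
tripods, or Sperner's lemma. It uses the planarity of the graph once, to see that the non-tree
edges form non-crossing arcs along the walk around the tree. Planar $3$-trees play no role in it,
but for completeness Section~\ref{sect:3trees} reproves their bound of $25$ as well.

Several of our tools are borrowed. The levels in Lemma~\ref{lm:levels} are those of the
outerplanar drawing of Dujmovi{\'c}, P{\'o}r, and Wood~\cite{DPW04}, and reducing coordinates
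modulo $3$ or $5$ is the wrapping technique of~\cite{FLW03,DPW04}. Sorting by depth first and by
part second follows~\cite{DJMMUW20,Pup20}, and listing a tree of parts breadth-first
follows~\cite{DMW05}. Bekos et al.~\cite{BFGMMRU19} used the nesting of non-tree edges around a
breadth-first search tree to obtain queue layouts when the degree is bounded. Our reversal step is
close in spirit to the tripod reordering of Pupyrev~\cite{Pup26}, which also matches the rotation
at a part with an outerplanar layout. To our knowledge, the decomposition into cores and the
resulting layout are new.

\begin{table}[t]
\centering
\caption{Bounds on the track number}
\label{table:tracks}
\medskip
\begin{tabular}{lccc}
\toprule
Graph class & Lower bound & Previous upper bound & This paper\\
\midrule
planar & $8$~\cite{Pup20} & $225$~\cite{Pup20,BDHK26} & $\mathbf{135}$ [Thm.~\ref{thm:planar}]\\
planar $3$-tree & $8$~\cite{Pup20} & $25$~\cite{Pup20} & $25$ [Thm.~\ref{thm:3tree}]\\
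\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sect:prel}

All graphs are finite and simple.

\paragraph{Track Layouts}
Suppose that the vertices of a graph are partitioned into $t$ linearly ordered sets, the tracks.
Edges $uv$ and $u'v'$ form an \df{X-crossing} if $u$ comes before $u'$ on one track and $v'$ comes
before $v$ on another. The partition is a \df{$t$-track layout} if every track is an independent
set and there is no X-crossing. We often use the fact that two integers in $[-s,s]$ are equal if
they are congruent modulo $2s+1$.

\paragraph{Levels}
In a set ordered from left to right by $<$, two pairs $ac$ and $bd$ \df{cross} if $a<b<c<d$.

\begin{lemma}
\label{lm:levels}
Let $H$ be a graph whose vertices are ordered so that no two edges cross. Then each vertex $v$
can be given an integer \df{level} $y(v)$ such that, for every edge $uv$,
\begin{enumerate}[(i)]
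\item $|y(u)-y(v)|\in\{1,2\}$, and
\item $y(w)>\min\{y(u),y(v)\}$ for every vertex $w$ strictly between $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $H$ has at least three vertices. Put them on a circle in the given order and
add edges until $H$ is a triangulated polygon. Give the first and last vertices levels $0$ and
$1$, and process the edge between them as follows. To process an edge $uv$ whose ends are not
consecutive in the order, take the triangle $uvw$ with $w$ between $u$ and $v$, and let
$m=\min\{y(u),y(v)\}$. Give $w$ the one value among $m,m+1,m+2$ that $u$ and $v$ do not use, and
then process $uw$ and $wv$. This reaches every edge and maintains (i). Moreover, $y(w)>m$, and
the minimum level on each of $uw$ and $wv$ is at least $m$, so (ii) follows by induction.
\end{proof}

\paragraph{Walking Around a Tree}
Let $G$ be a connected plane graph and let $T$ be a breadth-first search tree of $G$. The depths
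$d(u)$ and $d(v)$ of adjacent vertices differ by at most one. Write $T_v$ for the subtree formed
by $v$ and its descendants.

Starting at the root, walk once along the boundary of a thin neighborhood of $T$. Record a
\df{point} on first reaching each vertex, and a point on passing each end of a non-tree edge. In
both cases the point \df{belongs} to the vertex at which it is recorded. The points are ordered
from left to right by $<$ as they were recorded, and the two points of a non-tree edge form an
\df{arc}. The non-tree edges run disjointly through the complement of the neighborhood, which is
a disk on the sphere. Hence \emph{no two arcs cross}.

Let $I_v$ be the set of points belonging to vertices of $T_v$. The walk goes around $T_v$ in one
stretch, so $I_v$ is a non-empty interval. If $v$ is a descendant of $u$, then
$I_v\subseteq I_u$, and disjoint subtrees have disjoint intervals.

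\section{General Planar Graphs}
\label{sect:planar}

Fix $G$ and $T$ as above. We first partition $G$ into cores, then order the points of each core,
and finally assign the tracks.

\subsection{Cores}

An \df{exit} of a vertex $r$ is a point of $I_r$ that is joined by an arc to a point outside
$I_r$. A \df{gap} of $r$ is a maximal interval of $I_r$ that contains no exit of $r$. Let
\[
K_r=\{r\}\cup\{v\in T_r : I_v \text{ contains an exit of } r\}.
\]
This set induces a subtree of $T$ containing $r$, so every component of $T_r-K_r$ has the form
$T_s$. We define the \df{cores} recursively: $K_r$ is a core when $r$ is the root of $T$, and the
\df{children} of a core $K_r$ are the sets $K_s$ for the components $T_s$ of $T_r-K_r$. The cores
partition $V(G)$ and form a rooted tree. The depth of a core $A$ in this tree is its
\df{generation} $g(A)$.

For a core $A=K_r$, we write $T_A=T_r$ and $I_A=I_r$, and we speak of the exits and gaps of $A$.
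If $B$ is a child of $A$, then $I_B$ contains no exit of $A$. Thus it lies in a single gap of $A$,
which we denote by $\gap(B)$. For $v\in A$, let $N_v$ be the union of $I_v$ and all gaps of $A$
that meet $I_v$. This is an interval.

\begin{lemma}
\label{lm:edges}
Let $uv$ be an edge of $G$, where $u$ lies in core $A$, $v$ lies in core $B$, and $g(A)\le g(B)$.
Then one of the following holds:
\begin{enumerate}[(a)]
\item $A=B$ and $N_u\cap N_v\ne\emptyset$;
\item $B$ is a child of $A$ and $\gap(B)\subseteq N_u$;
\item $A$ and $B$ are distinct siblings, $\gap(A)=\gap(B)$, and $uv$ is a non-tree edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the core of largest generation with $u,v\in T_C$. If $uv$ is a tree edge with both ends
in $C$, then $I_u$ and $I_v$ are nested, and (a) holds. Otherwise, some gap $\gamma$ of $C$ meets
both $I_u$ and $I_v$. Indeed, for a tree edge, the interval of the deeper end lies in a gap and in
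the interval of the other end. For a non-tree edge, the arc has both ends in $I_C$, and an exit of
$C$ between them would produce two crossing arcs.

Suppose that an end $w$ of the edge is not in $C$. Then $w\in T_D$ for a child $D$ of $C$, and
$\gap(D)=\gamma$. By the choice of $C$, the edge leaves $T_D$. So either it is the tree edge from
the root of $T_D$ to $C$, or it gives an exit of $D$ that belongs to $w$. In both cases $w\in D$.
We obtain (a), (b), or (c) according to whether two, one, or none of the ends lie in $C$.
\end{proof}

\subsection{Folding a Core}

The children of a core have disjoint intervals, which order them from left to right. Call two of
them adjacent if an arc joins their intervals. No two edges of this graph cross, so
Lemma~\ref{lm:levels} gives each child $A$ a level $y(A)$. The root core gets level $0$.

The arcs between two siblings are nested, so they meet the two intervals in opposite orders. We
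repair this by reversing the order at the end of smaller level. Call an exit of $A$ \df{rising} if
its arc leads to the interval of a sibling of larger level. Since arcs do not cross, the exits of
$A$ whose arcs go left precede those whose arcs go right. Let
\begin{itemize}
\item $L_A$ be the shortest prefix of $I_A$ containing all left-going rising exits, and
\item $R_A$ be the shortest suffix of $I_A$ containing all right-going rising exits.
\end{itemize}
These sets are disjoint and may be empty. The \df{folded order} $\prec_A$ on $I_A$ is obtained
from $<$ by reversing each of $L_A$ and $R_A$ in place. A non-empty $L_A$ ends with an exit, and a
non-empty $R_A$ starts with one. Hence every gap of $A$ remains an interval, and $\prec_A$ orders
the gaps.

\begin{lemma}
\label{lm:fold}
Let $A,A',B,B'$ be children of one core with $y(A)=y(A')<y(B)=y(B')$. Let $pq$ and $p'q'$ be arcs
with $p\in I_A$, $q\in I_B$, $p'\in I_{A'}$, and $q'\in I_{B'}$. Suppose that $B$ is left of $B'$,
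or $B=B'$ and $q\prec_B q'$. Then $A$ is left of $A'$, or $A=A'$ and $p\prec_A p'$.
\end{lemma}

\begin{proof}
We first show that folding does not move $q$. If $q\in L_B$, then $q$ precedes a left-going rising
exit of $B$, whose arc leads to a sibling $C$ with $y(C)>y(B)$. The arc $pq$ is nested under that
arc, so $A$ lies strictly between $C$ and $B$. As $y(A)<y(B)$, this contradicts
Lemma~\ref{lm:levels}(ii). Symmetrically, $q\notin R_B$, and the same argument applies to $q'$.
The hypothesis therefore gives $q<q'$.

Suppose that $A'$ is left of $A$. By Lemma~\ref{lm:levels}(ii), $A'$ is not between $A$ and $B$,
so $p'<q$. Likewise, $A$ is not between $A'$ and $B'$, so $q'<p$. Then $p'<q<q'<p$, and the two
arcs cross, which is impossible.

It remains to consider $A=A'$. If $q$ and $q'$ lie on different sides of $I_A$, then $p\in L_A$
and $p'\in R_A$, so $p\prec_A p'$. If they lie on the same side, then the arcs are nested and
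$p'<p$. Now $p$ and $p'$ are both in $L_A$ or both in $R_A$, and again $p\prec_A p'$.
\end{proof}

For $v\in A$, let $J_v$ be the smallest interval of the folded order $\prec_A$ that contains
$N_v$.

\begin{lemma}
\label{lm:color}
Each vertex $v$ of a core $A$ can be given a color $c(v)\in\{1,2,3\}$ so that distinct vertices of
$A$ with the same depth and the same color have disjoint intervals $J_v$.
\end{lemma}

\begin{proof}
The root of $T_A$ is the only vertex of $A$ at its depth. Consider the vertices $v\in A$ of any
other fixed depth. Their intervals $I_v$ are pairwise disjoint, and each contains an exit of $A$.
It suffices to show that every point $x\in I_A$ lies in at most three of their intervals $J_v$,
since we can then color these intervals greedily in the order of their first points.

At most two of the vertices have $x\in N_v$. Indeed, if $x$ is an exit, then $x\in I_v$. If $x$
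lies in a gap, then $I_v$ meets this gap and contains an exit, so it contains one of the at most
two exits bordering the gap.

At most one of the vertices has $x\in J_v\setminus N_v$. Indeed, in this case $N_v$ lies on one
side of $x$ before folding, and on both sides of $x$ after folding. Hence $x$ lies in a reversed
piece, say $L_A$, and $N_v$ has points both inside and outside this piece. Then $N_v$ contains the
exit that ends $L_A$, and so does $I_v$.
\end{proof}

\subsection{The Layout}

\begin{theorem}
\label{thm:planar}
Every planar graph has a $135$-track layout.
\end{theorem}

\begin{proof}
By adding edges, we may assume that the graph is connected. Define a linear order $\sqsubseteq$ on
the cores by sorting them by generation, then by parent, then by gap (in the folded order of the
parent), then by level, and finally from left to right. Put a vertex $v$ of a core $A$ on the
track
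\[
\big(\,d(v)\bmod 3,\quad g(A)\bmod 3,\quad y(A)\bmod 5,\quad c(v)\,\big).
\]
There are $3\cdot3\cdot5\cdot3=135$ tracks. Sort each track by depth, then by core, and then by
the position of $J_v$ in the folded order. By Lemma~\ref{lm:color}, this is a linear order.

Along an edge, $d$ and $g$ change by at most one, and if $g$ does not change, then $y$ changes by
at most two. So the tracks of the two ends determine the changes in $d$ and $g$ and, when $g$ does
not change, the change in $y$. They also determine the type of the edge in Lemma~\ref{lm:edges}:
it is (b) if $g$ changes, (c) if $y$ changes but $g$ does not, and (a) otherwise. In particular,
an edge $uv$ within one track would have type (a), with $u$ and $v$ of the same depth and color
and $J_u\cap J_v\neq\emptyset$. Lemma~\ref{lm:color} excludes this, so the tracks are independent.

Suppose that $uv$ and $u'v'$ form an X-crossing, with $u$ before $u'$ and $v'$ before $v$. Let
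$A,A',B,B'$ be the cores of $u,u',v,v'$, respectively. We have $d(u)\le d(u')$, $d(v')\le d(v)$,
and $d(v)-d(u)=d(v')-d(u')$. Hence $d(u)=d(u')$ and $d(v)=d(v')$, and therefore
\begin{equation}
\label{eq:order}
A\sqsubseteq A' \qquad\text{and}\qquad B'\sqsubseteq B.
\end{equation}
Moreover, $J_u\prec_A J_{u'}$ if $A=A'$, and $J_{v'}\prec_B J_v$ if $B=B'$. The two edges have the
same type.

\begin{itemize}
\item \emph{Type (a).} Here $A=B$ and $A'=B'$, so all four cores coincide by~\eqref{eq:order}.
Then $J_u\prec_A J_{u'}$ and $J_{v'}\prec_A J_v$. This is impossible, because $J_u$ meets $J_v$
and $J_{u'}$ meets $J_{v'}$.

\item \emph{Type (b).} By symmetry, let $A$ and $A'$ be the parents of $B$ and $B'$. From
$B'\sqsubseteq B$ we get $A'\sqsubseteq A$, so $A=A'$. Since $\gap(B)\subseteq J_u$ and
$\gap(B')\subseteq J_{u'}$, we have $\gap(B)\prec_A\gap(B')$. This contradicts $B'\sqsubseteq B$.

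\item \emph{Type (c).} By symmetry, let $y(B)-y(A)=y(B')-y(A')>0$. The cores $A$ and $B$ have the
same parent and gap, and so do $A'$ and $B'$. By~\eqref{eq:order}, all four have the same parent
and gap. Then \eqref{eq:order} also gives $y(A)\le y(A')$ and $y(B')\le y(B)$, which forces
$y(A)=y(A')$ and $y(B)=y(B')$. The ends of the arcs of $uv$ and $u'v'$ lie in $J_u,J_v$ and in
$J_{u'},J_{v'}$, respectively. As $v'$ is before $v$, Lemma~\ref{lm:fold} (with the two arcs
exchanged) shows that $u'$ is before $u$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\section{Planar 3-Trees}
\label{sect:3trees}

This section is independent of Section~\ref{sect:planar}. A \df{$3$-tree} is built from a triangle
by repeatedly adding a vertex adjacent to the three vertices of an existing triangle. The layout
below is essentially Pupyrev's~\cite{Pup20}, and it rests on the tree-partition of~\cite{DMW05}.
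We only shorten the verification, by ordering cliques lexicographically, much as is done for
queue layouts in~\cite{ABGKP20,Pup26}.

Let $H$ and $y$ be as in Lemma~\ref{lm:levels}. List the vertices of each clique of $H$ by
decreasing level, and compare cliques by comparing their lists lexicographically with respect
to~$<$.

\begin{lemma}
\label{lm:cliques}
If cliques $C$ and $C'$ contain vertices $u\in C$ and $u'\in C'$ with $y(u)=y(u')$ and $u<u'$,
then $C$ strictly precedes $C'$.
\end{lemma}

\begin{proof}
Let $w\in C$ and $w'\in C'$ have level at least $y(u)$. Lemma~\ref{lm:levels}(ii) gives $w<u'$ and
$u<w'$. Also $w\le w'$, as otherwise the edges $uw$ and $w'u'$ cross. Thus, up to the first
position at which $u$ or $u'$ occurs, each entry in the list of $C$ is at most the corresponding
entry for $C'$, and at that position the inequality is strict.
\end{proof}

\begin{theorem}[Pupyrev~\cite{Pup20}]
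\label{thm:3tree}
Every planar $3$-tree has a $25$-track layout.
\end{theorem}

\begin{proof}
Let the depth of a vertex be its distance from a fixed vertex of the initial triangle. A \df{bag}
is a component of the subgraph induced by the vertices of one depth. For a bag $B$ of depth
$k\ge1$, the set $C_B$ of its neighbors of depth $k-1$ is a clique. This is true for the initial
triangle, and adding a vertex changes no existing depth. The new vertex either starts a bag $B$,
with $C_B$ its triangle of neighbors, or joins one existing bag $B$ and leaves $C_B$ unchanged.
Call the bag containing $C_B$ the \df{parent} of $B$.

Contracting all vertices of depth less than $k$ yields a vertex adjacent to all of $B$, so every
bag is outerplanar. Order its vertices so that no two edges cross, and take levels $y$ from
Lemma~\ref{lm:levels}. The levels of $C_B$ lie among three consecutive integers, and one of these
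three, call it $a(B)$, is congruent to $1$ or $3$ modulo $5$. Let $h=0$ for the root bag, and
$h(B)=h(A)+a(B)$ for a bag $B$ with parent $A$. Put $v\in B$ on the track
\[
\big(\,h(B)\bmod 5,\quad y(v)\bmod 5\,\big).
\]
Sort the bags by depth, then by parent, then by $a(B)$, and then by $C_B$, breaking ties
arbitrarily. Sort each track by bag, then by level, and then from left to right.

Modulo $5$, the value of $h$ changes by $0$ along an edge within a bag, by $1$ or $3$ from a parent
to a child, and by $4$ or $2$ in the opposite direction. So the tracks of the ends distinguish
these cases, and by Lemma~\ref{lm:levels}(i) the tracks are independent. Suppose that $uv$ and
$u'v'$ form an X-crossing, with $u$ before $u'$ and $v'$ before $v$.

If each edge lies within a bag, then the two bags coincide. Since $y(v)-y(u)=y(v')-y(u')$, while
$y(u)\le y(u')$ and $y(v')\le y(v)$, we get $y(u)=y(u')$ and $y(v)=y(v')$. By
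Lemma~\ref{lm:cliques}, each of the two edges strictly precedes the other, which is absurd.

Otherwise, by symmetry, $u\in C_B$ and $u'\in C_{B'}$, where $v\in B$ and $v'\in B'$. The bag $B'$
is not after $B$, and the parent of $B$ is not after that of $B'$, so the parents coincide. The
numbers $a(B)-y(u)$ and $a(B')-y(u')$ lie in $[-2,2]$ and are congruent modulo $5$, so they are
equal. Together with $y(u)\le y(u')$ and $a(B')\le a(B)$, this gives $y(u)=y(u')$ and
$a(B)=a(B')$. Hence $u<u'$, and Lemma~\ref{lm:cliques} puts $B$ strictly before $B'$, a
contradiction.
\end{proof}

\section{Conclusions and Open Problems}
\label{sect:open}

We have shown that a walk around a breadth-first search tree is enough to lay out any planar graph
on $135$ tracks. The four coordinates of a track are chosen independently, and some of their
combinations may be avoidable. The known lower bound is only~$8$~\cite{Pup20}.

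\begin{open}
Narrow the gap between $8$ and $135$ for the track number of planar graphs.
\end{open}

A graph with a $t$-track layout has queue number at most $t-1$~\cite{DMW05,DPW04}. Hence
Theorem~\ref{thm:planar} also proves the conjecture of Heath, Leighton, and Rosenberg without
product structure. The resulting constant is larger than the best known bound of
$33$~\cite{Pup26}, but the conversion from tracks to queues ignores the structure of the cores.

\begin{open}
Can the decomposition into cores be used to lay out every planar graph with fewer than $33$
queues?
\end{open}

\end{document}
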